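\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}\newcommand{\cZ}{\mathcal Z}
\newcommand{\sD}{\mathscr D}\newcommand{\sX}{\mathscr X}\newcommand{\sY}{\mathscr Y}
\newcommand{\ST}{\overline{\mathrm{ST}}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}

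\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{strategy}{Strategy}

\title{Uniqueness of Proper Good Moduli Spaces\\ of del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether K-stability is the only way to obtain a proper moduli space of klt del Pezzo surfaces. For each deformation family of smoothable del Pezzo surfaces of degree at least two, we prove that a non-empty open substack with a proper good moduli space is equal to the K-semistable locus. Projectivity is not assumed. In degree one uniqueness fails. The proof shows that one toric surface belongs to every such substack, and then uses the periods of anticanonical Tate curves to exclude the infinitely many Wahl degenerations at once.
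\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

K-semistable Fano varieties form an open substack of the stack of all klt Fano varieties, and this substack has a projective good moduli space \cite{LXZ}. So K-semistability is a sufficient condition for a proper moduli theory. From the intrinsic point of view of \cite{AHLH,AHL}, one should also ask whether it is necessary: which open substacks have a proper good moduli space? Odaka, Spotti and Sun, who described the K-moduli spaces of del Pezzo surfaces, remark that several algebraic compactifications are possible a priori \cite[Section~1]{OSS}. To our knowledge, uniqueness was open already for cubic surfaces. Here we decide it for all del Pezzo surfaces.

We work over $\bC$. The stack of $\bQ$-Gorenstein smoothable klt del Pezzo surfaces has ten connected components, one for each family of smooth del Pezzo surfaces. Let $\cX$ be one of them, let $d$ be its degree, and let $\cK\subset\cX$ be the K-semistable locus. A \emph{modular compactification} is a non-empty open substack $\cU\subset\cX$ that has a proper good moduli space.

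\begin{maintheorem}
If $d\geq2$, then every modular compactification is equal to $\cK$. Thus there is none for $\bF_1$ and in degree $7$, and exactly one for each of the other seven families of degree at least two. If $d=1$, there are at least three modular compactifications.
\end{maintheorem}

For $d\geq 2$ this characterizes K-semistability without test configurations or line bundles: a smoothable del Pezzo surface is K-semistable if and only if it lies in some modular compactification. The same condition therefore decides which smooth del Pezzo surfaces are K\"ahler--Einstein. Moreover the good moduli space, at first only an algebraic space, is automatically projective.

\subsection*{Obstructions coming from one toric surface}
The main case is $2\leq d\leq4$. The difficulty is that $\cX$ is not of finite type. Infinitely many Wahl singularities occur on its members (they are classified in \cite{UZ}), and each defines a divisor in $\cX$ that a compactification might meet. We test all of them against the toric surfaces
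\begin{gather*}
S_4=\{xz=uv=y^2\}\subset\bP^4,\qquad S_3=\{xzu=y^3\}\subset\bP^3,\\
S_2=\{xz=y^2,\ uv=y^4\}\subset\bP(1,1,1,2,2).
\end{gather*}

\begin{strategy}
Let $\cU$ be a modular compactification.
\begin{enumerate}
\item We show that $S_d$ is a closed point of $\cU$. The reason is that a generic twisted form of $S_d$ cannot be replaced by any other klt limit.
\item If $\cU$ contains a K-unstable surface, we deform it and compare the limit in $\cU$ with the K-semistable limit. The latter can be placed in any given neighbourhood of $S_d$, which contradicts separatedness. Only the $D_4$ singularity in degree two needs a further argument.
\item Once $\cU\subset\cK$, we use $\mathsf S$-completeness to show that no point of $\cK$ is missing.
\end{enumerate}
\end{strategy}

\subsection*{Relation with previous works}
The K-polystable surfaces were found in \cite{Tian,MM,OSS}, and we use their list. A second birational model in degree one is visible in \cite{OSS} and \cite[Theorem~1.3]{ADLLZ}, so the new content of the Main Theorem is the uniqueness statement.

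Wei{\ss}mann and Zhang \cite{WZ} posed the analogous question for bundles on a curve. They answered it in rank two, and for moduli spaces that are schemes. Their proof in the second case rests on the smallness of the Picard group, which has no counterpart for $\cX$. For stacks of curves, Gori, Modin and Pernice use opposite basins of attraction to force points into an open substack, see \cite[Lemma~2.10]{GMP1} and \cite[Section~3]{GMP2}. Step (3) is their argument.

Step (1) combines the valuative criterion of \cite{BIS}, the Noether--Fano argument of \cite{Park,Che}, and twisting by a generic torsor as in \cite{DR}. Step (2) uses toric models of anticanonical pairs \cite{GHK} and the action of the affine Weyl group on periods, which goes back to \cite{Loo}. Nodal anticanonical curves and toric degenerations of members of $\cX$ are studied in \cite{UZ,MZ}. Those toric degenerations need not lie in $\cU$, and we do not use them.

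\subsection*{Maximality and the role of the hypotheses}
Suppose that $d\geq2$ and $\cK\neq\emptyset$. Then $\cK$ is maximal among the open substacks of $\cX$ with a separated good moduli space. Indeed, the K-moduli space maps onto any such larger space, which is then proper.

The klt hypothesis is needed. Double planes branched along GIT-semistable quartics give another proper moduli space in degree two, one of whose points is a pair of planes glued along a conic.

\subsection*{Outline of the paper}
Section~\ref{sec:stack} collects facts about $\cX$ and treats $d\geq5$. Sections~\ref{sec:toric}, \ref{sec:sing} and~\ref{sec:inside} carry out the three steps, and the last of them also treats $d=1$. Appendix~\ref{app} contains the computation with alcoves used in step (2).

\subsection*{Future directions}
We do not classify the modular compactifications in degree one. Our three examples all lie in $\cK$.

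\begin{question}
Is there a modular compactification in degree one that contains a K-unstable surface?
\end{question}

The wall $c=11/21$ in \cite[Theorem~1.1]{ADLLZ} is a natural place to look for one. In higher dimension we know no substitute for step (2).

\begin{question}
Is the K-moduli space of cubic threefolds their only modular compactification?
\end{question}

\section{Del Pezzo surfaces and their moduli stack}\label{sec:stack}

All families are $\bQ$-Gorenstein. The members of $\cX$ have T-singularities. These are the du Val singularities and the cyclic quotients $\frac1{mh^2}(1,mha-1)$ of index $h\geq2$, with $\gcd(a,h)=1$. The latter are called \emph{Wahl singularities} when $m=1$, and have versal deformation
\[
\{xy=z^{mh}+a_{m-1}z^{(m-1)h}+\dots+a_0\}/\mu_h .
\]
So one can lower $m$ by deforming, and the non-Gorenstein fibres form the divisor $a_0=0$.

We recall the following facts about $X\in\cX$ from \cite[Sections~2 and~3]{HP}.
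\begin{itemize}
\item The versal deformation of $X$ maps smoothly onto the product of those of its singular points. In particular $\cX$ is smooth and irreducible.
\item For $n\geq0$ we have $h^0(-nK_X)=1+dn(n+1)/2$, and the higher cohomology vanishes.
\item If $X$ has only Wahl singularities, its Picard rank is $10-d$.
\end{itemize}
The stack $\cX$ has affine diagonal. By the first fact, an open substack containing $X$ also contains a surface with a single singular point, of any type to which a singularity of $X$ deforms.

\subsection{Pointwise geometry}
We write $\pi\colon\cU\to U$ for the good moduli space of a modular compactification, and $\pi_K\colon\cK\to M$ for that of $\cK$. The space $M$ is a projective scheme. We use these properties \cite{Alp,AHR}.
\begin{itemize}
\item[(G1)] The map $\pi$ is closed, separates disjoint closed substacks, and is universal for maps to algebraic spaces. Each fibre has a unique closed point, and its stabilizer is reductive.
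\item[(G2)] If $X\in\cU(\bC)$ specializes to a closed point $X_0\neq X$, then $\Aut X$ is isomorphic to a subgroup of $\Aut X_0$ of smaller dimension.
\end{itemize}

\begin{lemma}\label{lem:torus}
If $X\in\cX$ has reductive automorphism group, then $\Aut^\circ X$ is a torus of dimension at most two, or $X$ is $\bP^2$ or $\bP^1\times\bP^1$.
\end{lemma}

\begin{proof}
If $\Aut^\circ X$ is not a torus, then $\mathrm{SL}_2$ acts non-trivially on the minimal resolution $Y$. Unless $Y=\bP^2$, there is an equivariant birational morphism $Y\to\bF_n$. The action on $\bF_n$ has no fixed point: at such a point the ruling would give an invariant tangent line, so the tangent representation, and hence the action, would be trivial. Thus $Y=\bF_n$. Finally $\Aut X=\Aut Y$ is reductive only for $n=0$.
\end{proof}

\begin{proposition}\label{prop:high}
The Main Theorem holds for $d\geq5$.
\end{proposition}

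\begin{proof}
The unique smooth surface $X$ is an open dense point of $\cX$. Hence a modular compactification $\cU$ contains $X$ and has a single closed point $X_0$.

Suppose $X_0\neq X$. By (G2) and Lemma~\ref{lem:torus}, $\Aut^\circ X_0$ is a torus of dimension one or two, and $\dim\Aut X\leq1$. So $d=5$, and $\mathfrak S_5=\Aut X$ acts faithfully on $X_0$. If the torus has dimension two, then $\Aut X_0$ is an extension of a finite subgroup of $\mathrm{GL}_2(\bZ)$ by the torus. This group is solvable, a contradiction. If it has dimension one, then $\mathfrak S_5$ acts on the rational curve of orbits. The kernel acts faithfully on a general orbit, so it is solvable and hence trivial. But $\mathfrak S_5\not\subset\mathrm{PGL}_2$.

Therefore $\cU=B\Aut X$, and this stack has a good moduli space exactly when $\Aut X$ is reductive. That excludes only $\bF_1$ and $d=7$. In the other cases $\cK\neq\emptyset$ by \cite{Tian}, so $\cK=B\Aut X$.
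\end{proof}

\subsection{Anticanonical curves}
Let $d\geq2$ and let $X\in\cX$ have $s\geq1$ non-Gorenstein points. Let $f\colon Y\to X$ be the minimal resolution and $E$ the sum of the $s$ exceptional chains over these points. Put
\[
L=-K_Y-E,\qquad P=-f^*K_X=-K_Y-N .
\]
The divisor $N$ has support $E$ and coefficients in $(0,1)$. The next lemma is close to results of \cite{UZ,MZ}; we give a direct proof.

\begin{lemma}\label{lem:anti}
\begin{enumerate}
\item If $s=1$, then $|L|$ is free and its general member is a smooth rational curve of self-intersection $d-1$.
\item If $s>1$, $d=2$ and $X$ has index two, then $L$ is twice the fibre of a conic bundle, and $E$ consists of two disjoint sections of self-intersection $-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L=\lfloor P\rfloor$, so $f_*\cO(L)=\cO(-K_X)$. On a component of $E$, the degree of $L$ is two minus the number of its neighbours. Thus $L$ is $f$-nef and $L\cdot E=2s$. The singularities are rational, so $h^0(L)=\chi(L)=d+1$, and Riemann--Roch gives $L^2=d-s$.

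Let $Z$ be the fixed part of $|L|$. Since $K_Y+(L-Z)=-E-Z$ is not effective, every component of a member of $|L-Z|$ is a smooth rational curve. By Bertini's theorem $L-Z\sim kC$, where $C$ is a smooth rational curve, $|C|$ is free, and $(k,C^2)$ is $(1,d-1)$ or $(d,0)$. In both cases adjunction gives $(E+Z)\cdot C=2$, and
\[
d=P\cdot L=k\,(C^2+2-N\cdot C)+P\cdot Z .
\]
So $N\cdot C\geq1$, with equality only if $P\cdot Z=0$. The coefficients of $N$ are less than one, hence $E\cdot C=2$ and $Z\cdot C=0$. In particular $L^2=k^2C^2+Z^2$, and $Z^2\leq0$.

If $s=1$, then $L^2=d-1>0$ forces $k=1$ and $Z^2=0$. So $Z=0$ by the Hodge index theorem.

In case (2) we have $N=E/2$, so $P\cdot Z=0$ and $Z$ is $f$-exceptional. Then $Z^2=L\cdot Z\geq0$ gives $Z=0$. Hence $k=2$ and $s=2$. The degrees of $L=2C$ are even, so both chains have length one. They are therefore $(-4)$-curves meeting $C$ once.
\end{proof}

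We obtain the following equations, which are known from \cite{KK}. Here $Q$ is a quadratic form and $g$ a quartic form in $x,y,z$.

\begin{corollary}\label{cor:index2}
Let $d=2$ and let $X$ have index two.
\begin{enumerate}
\item If its only non-Gorenstein point is of type $\frac14(1,1)$ or $\frac18(1,3)$, then $X\cong\{Qv=g\}\subset\bP(1,1,1,2)$. In the first case $Q$ has rank three. In the second, $Q=xz$ and $g(0,1,0)=1$.
\item If $s>1$, then $X\cong\{Q=0,\ uv=g\}\subset\bP(1,1,1,2,2)$, with $Q$ of rank three.
\end{enumerate}
The remaining singularities are one $A_{k-1}$ for each point of multiplicity $k\geq2$ of $\{Q=g=0\}$.
\end{corollary}

\begin{proof}
In (1), $|L|$ defines a birational morphism $Y\to\bP^2$. It maps $E$ onto a smooth conic or a pair of lines $\{Q=0\}$. Since $K_Y+E=-L$, each of the $9-K_Y^2=8$ blow-ups is at a smooth point of the strict transform of this conic. So $Y$ is determined by a divisor of degree eight on the smooth locus of the conic. A quartic $g$ cuts out this divisor, and $Y$ is the minimal resolution of $\{Qv=g\}$.

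In (2), contract the fibre components that miss the first section. This gives $\bF_4$, and as before the eight blow-ups lie on the strict transforms of the second section. So $Y$ is determined by a divisor of degree eight on the base. Embed the base as the conic $\{Q=0\}$ and choose $g$ as before. The last assertion is read from the equations.
\end{proof}

\subsection{The K-semistable locus}\label{sub:list}
For $2\leq d\leq4$, the K-polystable members of $\cX$ are the following \cite{MM,OSS}.
\begin{itemize}
\item[$d=4$:] intersections of two diagonal quadrics whose discriminant has roots of multiplicity at most two.
\item[$d=3$:] cubics with at most $A_1$ singularities, and $S_3$.
\item[$d=2$:] double planes with at most $A_1$ and $A_2$ singularities; the double planes $w^2=(xz-ay^2)(xz-by^2)$ with $a\neq b$; and the surfaces of Corollary~\ref{cor:index2}(2) for which $g$ restricts to a polystable binary octic on the conic.
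\end{itemize}
The surface $S_d$ is on the list. Every other member has finite automorphism group, or has $\Aut^\circ=\Gm$ and an automorphism inverting this $\Gm$. The inversion is a sign change for $d=4$, and $x\leftrightarrow z$ or $u\leftrightarrow v$ for $d=2$.

We fix a convention for plane quartics. Give $x,y,z$ the weights $1,0,-1$. Suppose that a quartic has an $A_n$ point with $n\geq3$, or a $D_4$ point. Place it at $(0:0:1)$ with $x=0$ a tangent line. Then the equation is
\begin{equation}\label{eq:weights}
f=f_0(xz,y^2)+f_+,
\end{equation}
where $f_0$ is a quadratic form and $f_+$ has positive weights. For an $A_n$ point, $f_0$ contains the monomial $x^2z^2$, and it is a square exactly when $n\geq4$.

\begin{proposition}\label{prop:Kss}
A surface $X\in\cX$ is K-semistable if and only if its singularities are among
\[
A_1\ \ (d=4),\qquad A_1,A_2\ \ (d=3),\qquad A_1,A_2,A_3,\tfrac14(1,1)\ \ (d=2).
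\]
\end{proposition}

\begin{proof}
The condition is open and holds for the polystable surfaces, so it is necessary. Conversely, it is enough to degenerate $X$ to a surface on the list. For $d=3,4$ this is the classical description of GIT semistability. Let $d=2$. A quartic with an $A_3$ point degenerates to $f_0$, which is on the list. A non-Gorenstein $X$ is a fibre of a family $\{Q=tu,\ uv=g\}$, whose fibres with $t\neq0$ are all isomorphic. The octic $g|_{Q=0}$ has multiplicities at most four, so it degenerates to a polystable one.
\end{proof}

\section{The toric point of a modular compactification}\label{sec:toric}

In this section and the next, $2\leq d\leq4$ and $\cU$ is a modular compactification. We put $p=\pi_K(S_d)$.

\begin{theorem}\label{thm:toric}
The surface $S_d$ is a closed point of $\cU$.
\end{theorem}

\begin{proof}
In Section~\ref{sub:twist} we construct a field $k$ and a family over $R=k[t]_{(t)}$. Its generic fibre maps to the generic point of $\cX$, and its special fibre is a form $S$ of $S_d$. Since $U$ is proper, we get a map $\Spec R\to U$.

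We apply \cite[Theorem~1.1]{BIS}: for a stack of finite type with affine diagonal, a map from a discrete valuation ring to its good moduli space that lifts generically also lifts over a root stack. So the generic fibre extends to a family in $\cU$ over some $R[t^{1/e}]$. This ring still has residue field $k$. By Lemmas~\ref{lem:alpha} and~\ref{lem:NF} the two families are isomorphic, so $S_d\in\cU$. It is a closed point by (G2) and Lemma~\ref{lem:torus}.
\end{proof}

\begin{corollary}\label{cor:test}
\begin{enumerate}
\item If $x$ is a point of $\cU$ and $\pi(x)$ specializes to $\pi(S_d)$, then $x\in\cK$.
\item There is an open neighbourhood $M^\circ$ of $p$ with $\pi_K^{-1}(M^\circ)\subset\cU$. This inclusion induces a map $M^\circ\to U$ sending $p$ to $\pi(S_d)$.
\item Suppose that two families over $\bC[[t]]$ have isomorphic geometric generic fibres, and special fibres $X\in\cU$ and $S_d$. Then $X\in\cK$.
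\end{enumerate}
\end{corollary}

\begin{proof}
The point $S_d$ is closed in both $\cU$ and $\cK$. By (G1), the closed sets $\pi(\cU\setminus\cK)$ and $\pi_K(\cK\setminus\cU)$ miss its images. This proves (1) and (2). In (3) both families lie in $\cU$, so $\pi(X)=\pi(S_d)$ because $U$ is separated.
\end{proof}

\subsection{A generic twisted form}\label{sub:twist}
The open torus of $S_d$ is $T=\{y\neq0\}$. Its character lattice $\widehat T$ has the basis $m_1=x/y$ and $m_2=u/y$, except that $m_2=u/y^2$ for $d=2$. Let $W$ be the group generated by
\[
x\mapsto u\mapsto z\mapsto v\mapsto x\ \ (d=4),\qquad x\mapsto u\mapsto z\mapsto x\ \ (d=3),\qquad x\leftrightarrow z,\ u\leftrightarrow v\ \ (d=2).
\]
It is transitive on the boundary divisors and preserves no orbit other than $T$. Put $n=|W|$ and $\Gamma=T[n]\rtimes W$.

Let $V$ be the space of tuples of forms with the same degrees as the equations of $S_d$. The group $\Gamma$ acts on the variables, fixing $y$, and permutes the entries of a tuple as it permutes the equations of $S_d$. This action on $V$ is faithful and fixes the tuple $F_0$ that defines $S_d$. Let $F$ be the generic point of $V$. The equations $F_0+tF$ define a $\Gamma$-equivariant family over $\bC(V)[t]_{(t)}$. It descends to $k[t]_{(t)}$, where $k=\bC(V)^\Gamma$. This is the family used above, and $S$ is its special fibre.

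\begin{lemma}\label{lem:newton}
Every non-zero effective Weil divisor on $S$ is geometrically linearly equivalent to $-jK_S$ for an integer $j\geq1$. Moreover $S(k)=\emptyset$.
\end{lemma}

\begin{proof}
The boundary is irreducible over $k$ and anticanonical. A divisor that does not contain it is given by a $\Gamma$-invariant divisor $\{g=0\}$ in $T\times V$. The equation $g\in\bC[V][\widehat T]$ is unique up to a constant and a character. The group $T[n]$ preserves its Newton polygon $\Pi\subset\widehat T_\bR$, so it multiplies $g$ by constants. After multiplying $g$ by a character, we may assume that $g$ is $T[n]$-invariant.

For $w\in W$, the function $wg$ is then a constant multiple of $\chi^{a_w}g$ with $a_w\in n\widehat T$. We have $w\Pi=\Pi+a_w$ and $a_{ww'}=a_w+wa_{w'}$. The lattice vector $\mu=\frac1n\sum_wa_w$ therefore satisfies $w\mu=\mu-a_w$. Hence
\begin{equation}\label{eq:newton}
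\text{a lattice translate of $\Pi$ is $W$-invariant.}
\end{equation}
The corresponding equation has a pole of the same order $j$ along all boundary divisors. This proves the first claim.

A $k$-point of $S$ cannot lie on the boundary, so it is an equivariant rational map $\phi\colon V\dashrightarrow T$. Let $I=\{0,m_1,m_1+m_2\}$ if $d=3$, and $I=\{0,m_1,m_2,m_1+m_2\}$ otherwise. Each element of $W$ maps $I$ to a translate of $I$. So $g=\sum_{m\in I}\chi^m/\chi^m(\phi)$ defines a $\Gamma$-invariant divisor. An invariant translate of its Newton polygon would have centroid $0$. The centroid of $I$ is not a lattice point, which contradicts \eqref{eq:newton}.
\end{proof}

\begin{lemma}\label{lem:alpha}
If $\Delta\sim_\bQ-K_S$ is an effective $\bQ$-divisor defined over $k$, then $(S,\Delta)$ is log canonical.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:newton}, the coefficients of $\Delta$ are at most one. If the pair is not log canonical, the non-klt locus of $(S,(1-\epsilon)\Delta)$ is finite and non-empty for small $\epsilon>0$. It is geometrically connected by the Koll\'ar--Shokurov theorem. So it is a $k$-point, contradicting Lemma~\ref{lem:newton}.
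\end{proof}

\subsection{Uniqueness of the limit}
We reproduce the argument of \cite{Park,Che}, to make clear that only divisors defined over $k$ are involved.

\begin{lemma}\label{lem:NF}
Let $\sX,\sX'$ be families of klt del Pezzo surfaces over $k[t]_{(t)}$ with the same generic fibre, and with special fibres $X,X'$. Suppose that $(X,\Delta)$ is log canonical for every effective $\Delta\sim_\bQ-K_X$ defined over $k$. Then $\sX\cong\sX'$.
\end{lemma}

\begin{proof}
Take $m$ large and divisible. Choose $H'\in|-mK_{\sX'}|$ containing neither $X'$ nor the centre of the divisor $X$ on $\sX'$. Its strict transform $H$ lies in $|-mK_\sX|$ and does not contain $X$. By inversion of adjunction \cite{Kaw}, the pair $(\sX,X+H/m)$ is log canonical.

This pair is crepant to $(\sX',(1-c)X'+H'/m)$, where $c\geq0$ is the log discrepancy of $X'$. The divisor $X$ has log discrepancy zero for both pairs. Since $H'$ does not contain its centre, it has log discrepancy at most zero for $(\sX',X')$. That pair is plt, so $X$ is not exceptional over $\sX'$. Thus $\sX$ and $\sX'$ agree in codimension one, and both are the Proj of the same anticanonical ring.
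\end{proof}

\section{The singularities in a modular compactification}\label{sec:sing}

\begin{theorem}\label{thm:sub}
We have $\cU\subset\cK$.
\end{theorem}

\begin{proof}
We check the condition of Proposition~\ref{prop:Kss}. A singularity of index $h\geq2$ deforms to a Wahl singularity of index $h$. So by Proposition~\ref{prop:wahl} the members of $\cU$ are Gorenstein if $d\geq3$, and have index at most two if $d=2$. Lemma~\ref{lem:34} finishes the cases $d=3,4$. For $d=2$, each remaining forbidden singularity is $D_4$, or deforms to $A_4$ or to $\frac18(1,3)$. These are excluded by Lemmas~\ref{lem:A4} and~\ref{lem:D4}.
\end{proof}

\subsection{Wahl singularities}

\begin{proposition}\label{prop:wahl}
Suppose that $X_0\in\cU$ has exactly one singular point, which is a Wahl singularity. Then $d=2$ and the singularity is $\frac14(1,1)$.
\end{proposition}

We first describe del Pezzo surfaces with an anticanonical Tate curve by power series. Put $r=9-d$. For $\omega\in\bR_{>0}\times\bR^r$, give the variables $q,z_1,\dots,z_r$ the weights $\omega_0,\dots,\omega_r$. Let $\cA$ be the ring of complex Laurent series in these variables which, for every such $\omega$, have finitely many terms of weight below any bound. The least weight of a term defines a valuation $v_\omega$ on $\cA$. For a fixed non-zero series it is a finite concave function of $\omega$, hence continuous.

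The series
\[
\vartheta_j(z)=\sum_{n\in\bZ}(-1)^nq^{3n(n-1)/2+jn}z^{3n+j},\qquad j=0,1,2,
\]
give elements $\vartheta_j(z_i)\in\cA$. Let $X^{\rm gen}$ be the blow-up of $\bP^2$ over $\Frac\cA$ at the $r$ points $(\vartheta_0(z_i):\vartheta_1(z_i):\vartheta_2(z_i))$.

Let $(\bK,v)$ be a complete algebraically closed valued field containing $\bC$, with $v$ trivial on $\bC$. We can evaluate $\cA$ at any $q,z_i\in\bK^*$ with $v(q)>0$. The $\vartheta_j$ then embed the Tate curve $D=\bK^*/q^\bZ$ as a plane cubic with a flex at $1$. Every smooth del Pezzo surface of degree $d$ over $\bK$ with an anticanonical Tate curve is the blow-up of $r$ points $z_i$ on such a cubic. Write $H,e_1,\dots,e_r$ for the usual basis of its Picard group. A class $aH-\sum a_ie_i$ orthogonal to the canonical class restricts to
\begin{equation}\label{eq:period}
\textstyle\prod_i z_i^{-a_i}\in\bK^*/q^\bZ=\Pic^0D .
\end{equation}

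\begin{lemma}\label{lem:monomial}
The surface $X^{\rm gen}$ is K-semistable, and its moduli point is given by a homomorphism $\psi\colon\cO_{M,p}\to\Frac\cA$. We have $v_\omega\circ\psi\geq0$ for every $\omega$.
\end{lemma}

\begin{proof}
Suppose first that the $\omega_i$ are linearly independent over $\bQ$. Evaluate at $q=t^{\omega_0}$ and $z_i=t^{\omega_i}$ in the Hahn field $\bC((t^\bR))$. This embeds $\cA$ and induces $v_\omega$. By \eqref{eq:period}, no root restricts to an element with valuation in $\bZ\omega_0$. In particular there are no $(-2)$-curves, so the blow-up is a del Pezzo surface.

By Theorem~\ref{thm:alcove}, it extends over the valuation ring with special fibre $S_d$. This family lies in $\cK$. So $\psi$ is defined, and the inequality holds for these $\omega$. They are dense, and the general case follows by continuity.
\end{proof}

Now apply Lemma~\ref{lem:anti}(1) to $X_0$. A general $C\in|L|$ joins the ends of the chain $E$, so $B=C+E$ is an anticanonical cycle of rational curves on $Y$. Its image $D_0\in|-K_{X_0}|$ is irreducible and rational of arithmetic genus one. It has two branches at the singular point, so that point is a node of $D_0$.

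Let $\Lambda\subset\Pic Y$ be the lattice orthogonal to all components of $B$. Its elements descend to line bundles on $X_0$, and its rank is $\rho(X_0)-1=r$. Restriction to $D_0$ defines the \emph{period} $\Lambda\to\Pic^0D_0\cong\Gm$.

\begin{lemma}\label{lem:generic}
The pair $(X_0,D_0)$ has an equisingular generization $(X_\kappa,D_\kappa)$ over an algebraically closed field $\kappa$, for which the periods of a basis of $\Lambda$ are algebraically independent over $\bC$.
\end{lemma}

\begin{proof}
By \cite[Proposition~1.3]{GHK}, after blowing up some nodes of $B$, the pair $(Y,B)$ is obtained from a toric pair by successively blowing up smooth points $b_1,\dots,b_m$ of the boundary. Let each $b_i$ move in its one-dimensional orbit. Undo the blow-ups of the nodes, and contract $E$ by means of the multiples of $P$, whose higher cohomology vanishes. This gives an equisingular deformation of $(X_0,D_0)$ over an open subset of $\Gm^m$. We take its geometric generic fibre.

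If $\lambda\in\Lambda$ has multiplicity $a_i$ at $b_i$, its period is a constant times $\prod b_i^{\pm a_i}$, with signs independent of $\lambda$. The map $\lambda\mapsto(a_i)$ is injective, because a class on a toric surface that is orthogonal to the boundary components is zero. So a basis of $\Lambda$ gives multiplicatively independent monomials.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wahl}]
The surface $X_\kappa$ lies in $\cU$. Choose a smoothing $\sX$ over $\kappa[[t]]$. Since $H^1(-K_{X_\kappa})=0$, the curve $D_\kappa$ lifts to an anticanonical divisor $\sD$. The lifts are Zariski dense in the anticanonical system of the generic fibre, so we may take $\sD$ generically smooth. Its generic fibre is then a Tate curve.

Let $\bK$ be the completed algebraic closure of $\kappa((t))$, and describe $\sX_\bK$ by parameters $q,z_i\in\bK^*$ as above. Put $\omega=(v(q),v(z_1),\dots,v(z_r))$. We claim that evaluation $\cA\to\bK$ induces the valuation $v_\omega$.

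Since $H^2(\cO_{X_\kappa})=0$, a basis of $\Lambda$ lifts to line bundles on $\sX$ of degree zero on $\sD$. The model $\sD$ is a Weierstrass model with nodal special fibre. Under Tate uniformization, the restrictions of these bundles are therefore units whose reductions are the periods, up to inversion \cite[Chapter~V]{Sil}. By \eqref{eq:period} and Lemma~\ref{lem:generic}, we obtain $r$ monomials in $q,z_i$ of weight zero with algebraically independent reductions.

The group of all monomials of weight zero has rank $r$, so these generate a subgroup of finite index. A basis of the whole group then also has algebraically independent reductions. Hence the terms of least weight of a series cannot cancel, which proves the claim.

So $\sX_\bK$ is a base change of $X^{\rm gen}$. By Lemma~\ref{lem:monomial}, $\psi$ maps $\cO_{M,p}$ into the valuation ring $R$ of $\bK$. Corollary~\ref{cor:test}(2) gives a map
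\[
\Spec R\to\Spec\cO_{M,p}\to U .
\]
At the generic point it agrees with the map defined by $\sX$. The two maps are equal because $U$ is separated. Thus $\pi(X_\kappa)$ specializes to $\pi(S_d)$, and $X_\kappa\in\cK$ by Corollary~\ref{cor:test}(1). We conclude by Proposition~\ref{prop:Kss}.
\end{proof}

\subsection{Du Val singularities in degrees three and four}

\begin{lemma}\label{lem:34}
If $d=3$ or $4$, every Gorenstein $X\in\cU$ is K-semistable.
\end{lemma}

\begin{proof}
We may assume that $X$ has a singularity other than $A_1$. Then $X$ is a limit of surfaces in $\cU$ with a single $A_2$ point.

For $d=3$ such a surface has an equation $xzu=y^3+g(x,z,y)$ with $g\in(x,z)$. The substitution $(x,z,u)\mapsto(tx,tz,t^{-2}u)$ degenerates it to $S_3$. So $\pi$ takes the value $\pi(S_3)$ on all these surfaces, and hence on $X$. Corollary~\ref{cor:test}(1) applies.

For $d=4$ such a surface has Segre symbol $[3,1,1]$ \cite[Section~8.6]{Dol}. It is therefore cut out by the quadratic forms
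\[
g\mapsto\textstyle\sum\operatorname{Res}g^2\,d\lambda/h,\qquad g\mapsto\sum\operatorname{Res}\lambda g^2\,d\lambda/h
\]
on $\bC[\lambda]/(h)$, where $h=\lambda^3(\lambda^2-1)$ and the residues are taken at the roots of $h$. Deform $h$ to $\lambda(\lambda-t^2)(\lambda-t)(\lambda^2-1)$. The generic fibre is smooth, and is determined geometrically by these five roots up to $\mathrm{PGL}_2$. After division by $t$, the roots tend to $0,0,1,\infty,\infty$. The diagonal pencil with the rescaled roots has special fibre
\[
\{x_0^2+x_1^2+x_2^2=x_2^2+x_3^2+x_4^2=0\}\cong S_4 .
\]
By Corollary~\ref{cor:test}(3) the $A_2$ surface is K-semistable, contrary to Proposition~\ref{prop:Kss}.
\end{proof}

\subsection{The remaining singularities in degree two}
Let $d=2$ and put $Q_0=xz-y^2$.

\begin{lemma}\label{lem:A4}
The stack $\cU$ contains no surface whose only singular point is of type $A_4$ or $\frac18(1,3)$.
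\end{lemma}

\begin{proof}
These surfaces are K-unstable. By Corollary~\ref{cor:test}(3), it suffices to find a deformation whose generic fibre also has $S_2$ as a limit.

An $A_4$ surface is a double plane $w^2=f$, with $f_0=(xz-ay^2)^2$ in \eqref{eq:weights}. If $a=0$, then $x$ divides $f$, whereas an $A_4$ curve singularity is unibranch. So we may assume $f_0=Q_0^2$. Take the deformation $w^2=f+t^2y^4$. Substituting $(x,z)\mapsto(t^3x,t^{-3}z)$ turns it into $w^2=Q_0^2+t^2(y^4+tg')$, with $g'\in\bC[t][x,y,z]$. In terms of $u=(w-Q_0)/t$ and $v=(w+Q_0)/t$ it reads
\[
2Q_0=t(v-u),\qquad uv=y^4+tg' .
\]

A $\frac18(1,3)$ surface is $\{xzv=g\}$ with $g(0,1,0)=1$, by Corollary~\ref{cor:index2}. Take the deformation $(xz-t^2y^2)v=g$. Substitute $(y,v)\mapsto(t^{-1}y,t^{-5}v)$ and put $u=Q_0/t$. The result has the form
\[
Q_0=tu,\qquad uv=y^4+tg' .
\]
In both cases the new special fibre is $S_2$.
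\end{proof}

\begin{lemma}\label{lem:D4}
No member of $\cU$ has a $D_4$ singularity.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:wahl} and Lemma~\ref{lem:A4}, the closed subset $\cZ=\cU\setminus\cK$ consists exactly of the members with a $D_4$ point. They are Gorenstein by Corollary~\ref{cor:index2}. So they have the form
\[
X_e=\{w^2=z\,c+e(x,y)\},\qquad c=xy(x-y),
\]
where $e$ lies in the three-dimensional space of binary quartics modulo multiples of $c$. The surfaces with $e\neq0$ have finite automorphism groups and depend on two moduli. The group $\Aut X_0$ is an extension of $\mathfrak S_3$ by $\Gm$. Suppose that $\cZ\neq\emptyset$. Then $X_e\in\cZ$ for general $e$.

We first show that $\dim\pi(\cZ)\leq1$. Consider the linear space of quartics \eqref{eq:weights}. Those whose double plane is in $\cU$ form an irreducible open subset, which represents every member of $\cZ$. A general $f$ in it degenerates isotrivially to $f_0$. The double plane of $f_0$ is a general member of the family $w^2=Q_0^2+t^2y^4$. This family has $S_2$ as a limit by the previous proof, so its general member lies in $\cU$. Hence $\pi$ maps the whole open subset into the closure of the image of this one-parameter family.

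If $X_0\notin\cZ$, then all points of $\cZ(\bC)$ are closed by (G2), and $\dim\pi(\cZ)=2$. So $X_0\in\cZ$, and it is a closed point by (G2). The double plane $X'=\{w^2=zxy(x-y+z)\}$ degenerates isotrivially to $X_0$. Thus $X'\in\cU$, and $\Aut X'$ embeds in $\Aut X_0$. The branch curve of $X'$ is four general lines, so $\Aut X'$ is finite and surjects onto $\mathfrak S_4$. It follows that $\mathfrak S_4$ has a cyclic normal subgroup of index at most six, which is false.
\end{proof}

\section{Modular compactifications inside the K-semistable locus}\label{sec:inside}

The Main Theorem follows from Proposition~\ref{prop:high}, Theorem~\ref{thm:sub} and the two propositions of this section. We use the following form of the slice theorem \cite{AHR}. Let $X$ be a closed point of the smooth stack $\cK$, with stabilizer $G$ and tangent space $N$. Over the complete local ring of $M$ at $\pi_K(X)$, the stack $\cK$ is isomorphic to the corresponding base change of $[N/G]\to N/\!\!/G$.

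\subsection{Degrees two to four}

\begin{proposition}
If $2\leq d\leq4$ and $\cU\subset\cK$ is a modular compactification, then $\cU=\cK$.
\end{proposition}

\begin{proof}
It is enough to show that $\cU$ contains each closed point $X$ of $\cK$. The map $U\to M$ is proper and dominant, so some $X'\in\cU(\bC)$ specializes to $X$. If $\Aut X$ is finite, then $X'=X$ by (G2). If $X=S_d$, we use Theorem~\ref{thm:toric}. Otherwise, by Section~\ref{sub:list}, there are an isomorphism $\lambda\colon\Gm\to\Aut^\circ X$ and an automorphism $\iota$ that inverts it.

In this case we argue as in \cite[Lemma~2.10]{GMP1}. Represent $X'$ by $\nu\in N$. After replacing $\nu$ by $\iota\nu$ if necessary, $\lambda(s)\nu$ tends to $0$ with $s$. The morphism
\[
\bA^2\to N,\qquad(s,t)\mapsto\lambda(s)\nu+\lambda(t^{-1})\iota\nu
\]
is equivariant for the weights $(1,-1)$. For $R=\bC[[\varpi]]$ it induces a map
\[
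\ST_R=[\Spec(R[s,t]/(st-\varpi))/\Gm]\to\cK .
\]
It sends the closed point to $X$ and both punctured axes to $X'$. So the complement of the closed point maps to $\cU$. A stack with affine diagonal and a separated good moduli space is $\mathsf S$-complete \cite{AHLH}, that is, such a map extends to $\ST_R\to\cU$. Extensions to $\cK$ are unique, so $X\in\cU$.
\end{proof}

\subsection{Degree one}

\begin{proposition}
If $d=1$, then $\cK$ contains two distinct modular compactifications other than itself.
\end{proposition}

\begin{proof}
Let $\cE\subset\cK$ be the divisor of non-Gorenstein surfaces, and $e$ the canonical section of $\cL=\cO(\cE)$. Let $\cK^\pm$ be the open substack where some local section of some $\pi_{K*}\cL^{\pm n}$, $n>0$, does not vanish. It has the good moduli space $\Proj_M\bigoplus_{n\geq0}\pi_{K*}\cL^{\pm n}$, which is proper \cite[Section~11]{Alp}. It contains the smooth surfaces, since they are K-stable and so map outside $\pi_K(\cE)$.

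The toric surface $S_1=\bP^2/\mu_9$, with weights $(0,1,-1)$, is a closed point of $\cK$. It has an $A_8$ point and two points of type $\frac19(1,2)$ \cite[Section~3.3]{OSS}. The torus acts on the smoothing parameters of the two Wahl points by characters normal to two sides of the triangle spanned by the rays of the fan. These characters are linearly independent, so some cocharacter is positive on both. Hence a Gorenstein surface $X'$ degenerates isotrivially to $S_1$.

Since $e(X')\neq0$, we have $X'\in\cK^+$. A function that is regular near $S_1$ takes the same value at $X'$ and at $S_1$. If a section $\sigma$ of $\cL^n$ were non-zero at $S_1$, the function $e^n/\sigma$ would violate this. So $S_1\notin\cK^+$. If a local section $\sigma$ of $\pi_{K*}\cL^{-n}$ were non-zero at $X'$, so would $e^n\sigma$. So $X'\notin\cK^-$. Thus $\cK$, $\cK^+$ and $\cK^-$ are distinct.
\end{proof}

\appendix
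\section{Combinatorics of alcoves and toric limits}\label{app}

Let $\bK=\bC((t^\bR))$, with valuation $v$ and valuation ring $R$. Let $D=\bK^*/q^\bZ$ be a Tate curve. Put $\ell=v(q)$ and $\Sigma=\bR/\ell\bZ$. The valuation gives a map $\tau\colon D(\bK)\to\Sigma$, which extends additively to $\Pic D$. If $D$ lies on a surface $X$, we also write $\tau$ for the induced map on $\Pic X$. A \emph{root} is a class $\alpha\in K_X^\perp$ with $\alpha^2=-2$.

\begin{theorem}\label{thm:alcove}
Let $X$ be a smooth del Pezzo surface over $\bK$ of degree $2\leq d\leq4$, with $D\in|-K_X|$. Suppose that $\tau(\alpha)\neq0$ for every root $\alpha$. Then $X$ extends to a $\bQ$-Gorenstein family over $R$ with special fibre $S_d$.
\end{theorem}

We use the standard description of semistable models of $D$ \cite{BPR}. A finite set of at least three \emph{vertices} in $\Sigma$ determines a model whose special fibre is a cycle. Components correspond to vertices, and nodes to the arcs between them. A point $P$ specializes to the smooth locus of a component, or to a node, according as $\tau(P)$ is that vertex or lies inside that arc. At a node the model is $xy=\varpi$, where $v(\varpi)$ is the length of the arc and $v(x(P))$ is the distance of $\tau(P)$ from one end.

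A \emph{toric reduction} of $(X,D)$ is a smooth projective model $\sY$ of $X$ over $R$, such that the special fibres of $\sY$ and of the closure of $D$ form a toric surface with its boundary.

\begin{lemma}\label{lem:start}
\begin{enumerate}
\item Let $D\subset\bP^2$, and let $\sigma_0,\sigma_1,\sigma_2\in\Sigma$ be distinct with $\tau(H)=\sigma_0+\sigma_1+\sigma_2$. Then there is a toric reduction with these vertices.
\item The same holds for $D\subset\bP^1\times\bP^1$ with rulings $F,G$, and distinct cyclically ordered vertices with $\tau(F)=\sigma_0+\sigma_2$ and $\tau(G)=\sigma_1+\sigma_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose points $P_i$ with $\tau(P_i)=\sigma_i$ whose corresponding sums represent $H|_D$, or $F|_D$ and $G|_D$. Their closures extend these line bundles to the model with the given vertices. On the special fibre the multidegrees are $(1,1,1)$, or $(1,0,1,0)$ and $(0,1,0,1)$. These bundles have no $H^1$ and embed the cycle as a toric boundary.
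\end{proof}

\begin{lemma}\label{lem:corner}
Consider an arc of length $l$ starting at a vertex $\sigma$ of a toric reduction. Let $P_1,\dots,P_k\in D(\bK)$ map into this arc, at distances $\xi_i>0$ from $\sigma$ with $\sum\xi_i<l$. Blowing up their closures in turn gives a toric reduction of the blown-up surface. On the special fibre, each step blows up the node over this arc that lies on the strict transform of the component $\sigma$.
\end{lemma}

\begin{proof}
Write the curve as $xy=\varpi$, where $v(x)$ is the distance from $\sigma$, and let $P_1=(a,b)$. In the chart $y-b=(x-a)w$ of the blow-up, the strict transform is $xw=-b$. The other chart is symmetric. So we get a toric reduction, and its new vertex has distance $v(b)=l-\xi_1$ from $\sigma$. Now use induction.
\end{proof}

We apply the lemmas to the three configurations below. In each, the vertices $\sigma_i$ are in cyclic order, arc $i$ runs from $\sigma_i$ to $\sigma_{i+1}$, and distances in it are measured from $\sigma_i$. All parameters are positive. We name each blown-up point by its exceptional class. A configuration defines a homomorphism $\tau_0\colon\Pic X\to\Sigma$: it is given on $H$, or on $F$ and $G$, by the formulas of Lemma~\ref{lem:start}, and sends each exceptional class to its position.

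\begin{itemize}
\item[$d=4$.] Start from $\bP^1\times\bP^1$. For $i\in\bZ/4$, arc $i$ has length $\xi_i+\eta_i$ and contains $e_i$ at distance $\xi_i$. Put $C_i=G$ for $i$ even and $C_i=F$ for $i$ odd.
\item[$d=3$.] Start from $\bP^2$. For $i\in\bZ/3$, arc $i$ has length $\xi_i+\xi_i'+\eta_i$ and contains $e_i,e_i'$ at distances $\xi_i,\xi_i'$.
\item[$d=2$.] Start from $\bP^1\times\bP^1$. Arc $0$ has length $\xi_1+\xi_2+\xi_3+\eta$ and contains $e_1,e_2,e_3$ at distances $\xi_1,\xi_2,\xi_3$. Arc $2$ is the same with $e_i',\xi_i'$ in place of $e_i,\xi_i$. Arcs $1$ and $3$ have length $\zeta+\eta$.
\end{itemize}

The table lists some roots $\beta$, integers $n_\beta$, and real numbers $b_\beta$ that represent $\tau_0(\beta)$.
\[
\begin{array}{c|l|c|l}
d&\beta&n_\beta&b_\beta\\ \hline
4&C_i-e_{i-1}-e_i&1&\eta_i-\xi_{i-1}\\
&e_0+e_2-F,\quad e_1+e_3-G&2&\xi_0+\xi_2,\quad\xi_1+\xi_3\\ \hline
3&H-e_i-e_{i+1}-e_{i+1}'&1&\eta_{i+1}-\xi_i\\
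&e_i-e_i'&2&\xi_i-\xi_i'\\
&e_0'+e_1'+e_2'-H&3&\xi_0'+\xi_1'+\xi_2'\\ \hline
2&e_1-e_2,\quad e_1'-e_2'&1&\xi_1-\xi_2,\quad\xi_1'-\xi_2'\\
&e_2-e_3,\quad e_2'-e_3'&2&\xi_2-\xi_3,\quad\xi_2'-\xi_3'\\
&G-e_1-e_2,\quad G-e_1'-e_2'&3&\xi_3-\zeta,\quad\xi_3'-\zeta\\
&K_X+F&4&2\zeta\\
&-K_X-G&2&2\eta
\end{array}
\]
Their intersection numbers show that these roots form the extended Dynkin diagram of $K_X^\perp$, of type $\widetilde D_5$, $\widetilde E_6$ or $\widetilde E_7$, with $\sum n_\beta\beta=0$. The sum $\sum n_\beta b_\beta$ is the total length of the arcs. Any positive values of the $b_\beta$ come from positive parameters: solve the equations in order of decreasing $n_\beta$.

\begin{lemma}\label{lem:alcove}
Under the hypotheses of Theorem~\ref{thm:alcove}, there are a blow-down of $X$ and a configuration as above with $\tau_0=\tau$.
\end{lemma}

\begin{proof}
Lift $\tau|_{K_X^\perp}$ to a real linear form. By hypothesis it lies on no hyperplane $\alpha\in\ell\bZ$, so it lies in an open alcove. The affine Weyl group is transitive on alcoves. Its translations only change the lift, and the finite Weyl group changes the blow-down \cite[Section~8.2]{Dol}. So we may assume that the $\tau(\beta)$ are represented by positive numbers $b_\beta$ with $\sum n_\beta b_\beta=\ell$.

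Choose a configuration with these values. Then $\tau-\tau_0$ vanishes on $K_X^\perp$, so it is the anticanonical degree times an element of $\Sigma$. Rotate the configuration by that element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alcove}]
The three lemmas give a toric reduction $\sY$ of $(X,D)$, with special fibre $Y$. Let $\mathscr R=\bigoplus_mH^0(\sY,-mK_\sY)$. Each graded piece is finite and free over $R$, and the reduction $\overline{\mathscr R}$ embeds in $\bigoplus_mH^0(Y,-mK_Y)$.

It suffices to find the homogeneous coordinate ring of $S_d$ inside $\overline{\mathscr R}$. The two rings then coincide, since both have the Hilbert function of $X$. By flatness the generators and relations lift to $\mathscr R$. So $\Proj\mathscr R$ is a deformation of $S_d$ as a weighted complete intersection, and is the required family.

For $d=4$, the boundary of $Y$ has self-intersections $(-2,-1)$ repeated four times. For $d=3$ it has $(-2,-1,-2)$ repeated three times. In both cases $Y$ is the minimal resolution of $S_d$, and $\overline{\mathscr R}$ is its whole anticanonical ring by counting dimensions.

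Let $d=2$. The components $\sigma_0$ and $\sigma_2$ are sections $B=G-\sum e_i$ and $B'=G-\sum e_i'$ of $|F|$, with self-intersection $-3$. The rest of the boundary consists of two reduced fibres $A$ and $A'$, containing $\sigma_1$ and $\sigma_3$. Both sections are fixed in $|-K_Y|$, and $-K_Y-B-B'\sim2F$. So $h^0(-K_Y)=3$, and $\overline{\mathscr R}_1$ contains sections $x,y,z$ with divisors
\[
B+B'+2A,\qquad B+B'+A+A',\qquad B+B'+2A' .
\]
We scale them so that $xz=y^2$.

To find $u$ and $v$, consider the eight $(-1)$-curves on $X$ with classes
\[
L_0=B+F,\quad L_0'=B'+F,\quad L_i=B+e_i+(F-e_i'),\quad L_i'=B'+e_i'+(F-e_i)\quad(i=1,2,3).
\]
For $0\leq i\leq3$ we have $L_i\cdot B=L_i'\cdot B'=-1$. So the limit of $L_i$ on $Y$ is $B$ plus a vertical divisor, and that of $L_i'$ is $B'$ plus a vertical divisor. We claim that the limit of each $L_i+L_i'$ is the divisor of $y$.

For $i\geq1$, the classes $e_i$ and $F-e_i$ are represented by complementary non-empty subchains of $A$. The same holds for $e_i'$ and $F-e_i'$ in $A'$. An effective vertical divisor that contains no whole fibre is unique in its class, which proves the claim for $i\geq 1$.

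The limit of $L_0$ is $B$ plus a fibre. From the table, $\tau(L_0)=\sigma_2-\zeta$, which lies inside arc $1$. So the point $L_0\cap D$ specializes to $A\cap B'$. This point is not on $B$, so the fibre is $A$. By symmetry the limit of $L_0'$ is $B'+A'$, and the claim follows.

The divisors $L_1+L_2+L_3+L_0'$ and $L_1'+L_2'+L_3'+L_0$ belong to $|-2K_X|$. Their limits give $u,v\in\overline{\mathscr R}_2$, and by the claim we can scale them so that $uv=y^4$. The function $u/y^2$ vanishes along the section $B$, so it is transcendental over $\bC(x/y)$. The subring generated by $x,y,z,u,v$ therefore has dimension three. It is a quotient of the three-dimensional domain $\bC[x,y,z,u,v]/(xz-y^2,\,uv-y^4)$, so it is equal to this ring.
\end{proof}

\end{document}
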